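\documentclass[a4paper,10pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Upper and lower bounds for the largest incomplete Kloosterman sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

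\begin{abstract}
For $t:\Fp\to\mathbb{C}$, let $M(t)$ be the largest modulus of a partial sum of $t$, divided by $\sqrt p$. Bonolis proved that $\max_aM(t_a)\gg\log\log p$ for $t_a(x)=e(\frac{ax+\overline x}{p})$, and more generally for every $2$-coherent family of trace functions. We give the optimal form of his general theorem: one always has
\[
\max_aM(t_a)\geq\frac2\pi\log\log p-O(1),
\]
and for some $2$-coherent families this is an equality up to $O(1)$. We find the corresponding constant for symplectic and special linear monodromy of every rank. For Kloosterman sums we also improve the P\'olya--Vinogradov bound for all $a$ at once: for almost every $b$,
\[
\max_{a\in\Fp}M\big(e(\tfrac{ax+b\overline x}{p})\big)\ll\sqrt{\log p}.
\]
For almost every $b$ and almost every interval of length $p^\theta$, $1/2<\theta<1$, the maximum over $a$ in that interval is $\frac2\pi\log\log p+O(1)$. The same holds for Birch sums.
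\end{abstract}

\section{Introduction}
Given a prime $p$ and a function $t:\Fp\to\mathbb{C}$, write
\[
M(t):=\max_{0\leq H<p}\Big|\frac1{\sqrt p}\sum_{0\leq x<H}t(x)\Big|,\qquad
K(n):=-\frac1{\sqrt p}\sum_{x\in\Fp}t(x)e\Big(\frac{nx}p\Big).
\]
The inequality of P\'olya and Vinogradov says that $M(t)\leq\|K\|_\infty\log3p$. In the families $(t_a)_{a\in\Fp}$ that come from algebraic geometry, $K$ is bounded, and the largest of the $M(t_a)$ is expected to have order only $\log\log p$. Bonolis \cite{Bo} proved, for a large class of such families, that
\begin{equation}\label{eq:bo}
M(t_a)\geq\Big(\frac{1-\eps}{\sqrt2\pi}+o(1)\Big)\log\log p
\quad\text{for $\gg p^{1-\log4/(\log p)^\eps}$ values of $a$.}
\end{equation}
We ask what the best form of this bound is, and whether it can be matched from above.

\subsubsection*{Kloosterman sums, Birch sums and main results}
For $a\in\Fp$ and $b\in\Fp^\times$, let $t_{a,b}$ denote either of the following functions.
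\begin{itemize}
\item[$i)$] \textit{Kloosterman case:} $t_{a,b}(x)=e(\frac{ax+b\overline x}p)$, where $x\overline x=1$, and $t_{a,b}(0)=0$.
\item[$ii)$] \textit{Birch case:} $t_{a,b}(x)=e(\frac{ax+bx^3}p)$.
\end{itemize}
By Weil's bound, the Fourier transform $K_{a,b}$ takes values in $[-2,2]$. The results below hold in both cases, for all sufficiently large $p$.

\begin{thm}\label{thm:one}
Let $0<\eps<1/2$. There is $C=C(\eps)$ such that for every $b\in\Fp^\times$:
\begin{itemize}
\item[$i)$] every interval $I\subset\Fp$ with $|I|\geq p^{1/2+\eps}$ contains at least $p^{-\eps}|I|$ elements $a$ with
\[
M(t_{a,b})\geq\frac2\pi\log\log p-C;
\]
\item[$ii)$] $M(t_{a,b})\leq\frac2\pi\log\log p+C$ for all but at most $p^{1/2+\eps}$ elements $a\in\Fp$.
\end{itemize}
\end{thm}

In the next theorem no value of $a$ is excluded.

\begin{thm}\label{thm:sqrt}
There is an absolute constant $C$ such that for $\lambda\geq\sqrt{\log p}$,
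\[
\big|\{b\in\Fp^\times:\ \max_{a\in\Fp}M(t_{a,b})>C\lambda\}\big|\leq Cpe^{-\lambda}.
\]
In particular $\max_aM(t_{a,b})\ll\sqrt{\log p}$ for almost all $b$.
\end{thm}

Over slightly shorter ranges of $a$ we determine the maximum up to a bounded error.

\begin{thm}\label{thm:two}
For $\eps>0$, one has $M(t_{a,b})\leq\frac2\pi\log\log p+O_\eps(1)$ for all but at most $p^{1+\eps}$ pairs $(a,b)$. For fixed $1/2<\theta<1$, all but at most $p^{(3+\theta)/2}$ pairs $(a_0,b)\in\Fp\times\Fp^\times$ satisfy
\[
\max_{a_0<a\leq a_0+p^\theta}M(t_{a,b})=\frac2\pi\log\log p+O_\theta(1).
\]
\end{thm}

The last two theorems rest on square-root cancellation in two variables.

\begin{prop}\label{prop:two}
There is an absolute constant $C$ such that, for every even $k\geq2$ and all distinct $n_1,\dots,n_k\in\Fp$,
\[
\Big|\sum_{a\in\Fp}\sum_{b\in\Fp^\times}K_{a,b}(n_1)\cdots K_{a,b}(n_k)\Big|\leq C^kp.
\]
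\end{prop}

\subsubsection*{Remarks and related works}
\begin{itemize}
\item[$i)$] The constant $2/\pi$ was first obtained by Lamzouri \cite{La}. The best earlier lower bound that we know is $\frac2\pi(\log\log p-2\log\log\log p)-O(1)$, due to Autissier, Bonolis and Lamzouri \cite{ABL}. Up to that level they estimate the distribution of $M$, under a hypothesis on short sums, and Lebreton \cite{Le} has sharpened their estimate in the same range. These works build on Kowalski and Sawin \cite{KS}. They do not bound the largest value of $M$ in a family from above, and we know of no earlier bound $\max_aM(t_{a,b})=o(\log p)$ for any $b$.
\item[$ii)$] The heuristics of \cite{ABL,Le} predict that $\max_aM(t_{a,b})=\frac2\pi\log\log p+O(1)$ for every $b$. Theorem \ref{thm:one} proves the lower bound. \emph{We do not prove the upper bound}: Theorems \ref{thm:one}--\ref{thm:two} are our approximations to it. The analogous prediction is proved in full for the families of Theorem \ref{thm:opt} below.
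\item[$iii)$] For monodromy $\SL_r$ with $r\geq3$, the Fourier transform is not real, and \cite{ABL} obtains different constants in the upper and lower bounds. For $r=3$ they correspond to $0.716\ldots\leq\kappa\leq1.215\ldots$ in the notation below. The true value is $1.007\ldots$. Related questions for complete mixed character sums are studied in \cite{Mo,Ig}.
\item[$iv)$] Sums of Kloosterman sums like those in Proposition \ref{prop:two} were bounded by Kowalski, Michel and Sawin \cite{KMS}, for fixed $k$ and shifts outside an exceptional subvariety. We need all tuples of distinct shifts, and $k$ as large as a multiple of $\log p$.
\end{itemize}

\subsection{Notation and statement of the general results}
We use the language of trace functions as in \cite{Bo,FKM1}. Let $G$ be $\Sp_r$ or $\SL_r$, with $r\geq2$. A \emph{$(G,c)$-sheaf} is a middle-extension sheaf $\K$ on $\mathbb{A}^1_{\Fp}$ of rank $r$ and conductor at most $c$, pure of weight $0$, whose arithmetic and geometric monodromy groups both equal $G$. Its trace function is $t_\K$. It is \emph{bountiful} if $\tau^*\K$ is not geometrically a rank one twist of $\K$ for any $\tau\neq1$ in $\PGL_2(\Fp)$.

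\begin{defn}
A family of functions $(t_a)_{a\in\Fp}$, with Fourier transforms $K_a$, is \emph{$(G,c)$-independent} if $\|K_a\|_\infty\leq r$ and there are a $(G,c)$-sheaf $\K$ and elements $\tau_n\in\PGL_2(\Fp)$, for $n\neq0$, such that:
\begin{itemize}
\item[$i)$] $K_a(n)=t_\K(\tau_na)$ whenever $a\neq0$ and $\tau_na$ is a point of $\mathbb{A}^1$ where $\K$ is lisse;
\item[$ii)$] for $m\neq n$, $\tau_m^*\K$ is not geometrically a rank one twist of $\tau_n^*\K$ or of its dual.
\end{itemize}
\end{defn}

\begin{examp}\label{ex}
\begin{itemize}
\item[$i)$] In an $r$-coherent family in the sense of \cite{Bo}, the $t_a$ come from irreducible Fourier sheaves of weight $0$ and bounded conductor, and $K_a(n)=t_\K(\tau_na)$ with $\K$ bountiful and the $\tau_n$ distinct. (Put $t_0=0$.) If $G=\Sp_r$, then $\K$ is self-dual, so the family is independent. This covers all $2$-coherent families. If $G=\SL_r$ and $\tau^*\K$ is a twist of the dual of $\K$, then $\tau^2=1$. So the family is independent as soon as no $\tau_m\tau_n^{-1}$ is an involution, for instance when the $\tau_n$ are translations.
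\item[$ii)$] For fixed $b$, the families $(t_{a,b})_a$ are $(\SL_2,c)$-independent with $c$ absolute \cite[\S2]{KS}. So is $e(\frac{ax+m\overline{ax}}p)$ for $m\neq0$: take the Kloosterman sheaf $\K\ell_2$, which is bountiful \cite[\S3]{FKM1}, and $\tau_na=m(a+n)/a$.
\end{itemize}
\end{examp}

Define $\kappa=\kappa(G)$ by
\begin{equation}\label{eq:kappa}
\kappa(\Sp_r)=\frac r\pi,\qquad
\kappa(\SL_r)=\begin{cases}
\dfrac2{\pi\sin(\pi/r)}+\dfrac{2r}{\pi^2}\cos\dfrac\pi r&\text{if $r$ is even,}\\[3mm]
\dfrac1\pi\cot\dfrac\pi{2r}+\dfrac{2r}{\pi^2}\cos^2\dfrac\pi{2r}&\text{if $r$ is odd.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:gen}
Let $0<\eps<1/2$. There is $C=C(G,c,\eps)$ such that, for $p\geq C$, every $(G,c)$-independent family and every $1\leq z\leq\log p$:
\begin{itemize}
\item[$i)$] every interval $I$ with $|I|\geq p^{1/2+\eps}$ contains at least $e^{-z}|I|$ elements $a$ with $M(t_a)\geq\kappa\log z-C$;
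\item[$ii)$] $M(t_a)\leq\kappa\log z+C$ for all but at most $e^{-z}p+p^{1/2+\eps}$ elements $a\in\Fp$.
\end{itemize}
\end{thm}

Theorem \ref{thm:one} follows by taking $z=\eps\log p$ in $(i)$, and $z=\log p$ in $(ii)$ with $\eps/2$ in place of $\eps$. The choice $z=(\log p)^{1-\eps}$ gives \eqref{eq:bo} with a constant $2\sqrt2$ times as large. Our last result shows that the bound $\max_aM(t_a)\geq\kappa\log\log p-O(1)$ is sharp.

\begin{thm}\label{thm:opt}
Let $\K$ be a bountiful $(G,c)$-sheaf, and let $\chi$ be a non-trivial character of $\Fp^\times$ with values in the centre of $G$. For $\mathbf b\in\Fp^2$, let $t_a^{\mathbf b}$ be the function with Fourier transform
\[
K_a^{\mathbf b}(n)=\chi(a+n+b_1)\,\chi(a+n+b_2)\,t_\K(a+n).
\]
Let $\eps>0$. For all but $O(p^{3/2+\eps})$ pairs $\mathbf b$, the family $(t_a^{\mathbf b})_a$ is $r$-coherent and $(G,c+3)$-independent, and
\[
\max_{a\in\Fp}M(t_a^{\mathbf b})=\kappa\log\log p+O(1).
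\]
\end{thm}

Taking $\K=\K\ell_2$ and the Legendre symbol, we get $2$-coherent families with $\max_aM(t_a)=\frac2\pi\log\log p+O(1)$ for all large $p$.

Implied constants may depend on $G$, $c$ and $\eps$. They are absolute in the proofs of Theorem \ref{thm:sqrt} and Proposition \ref{prop:two}.

\section{Proof of the lower bound in Theorem \ref{thm:gen}}
\subsubsection*{First step: Fourier expansion and the constant $\kappa$}
Put $c_n(\alpha):=(1-e(-\alpha n))/(2\pi in)$. We use P\'olya's expansion in the form
\begin{equation}\label{eq:polya}
M(t)=\max_{\alpha\in[0,1]}\Big|\sum_{0<|n|<p/2}c_n(\alpha)K(n)\Big|+O(\|K\|_\infty).
\end{equation}
With $\alpha$ restricted to the points $H/p$, this follows from Fourier inversion and $\frac1{p(1-e(-n/p))}=\frac1{2\pi in}+O(1/p)$. The restriction can be dropped because the sum has derivative $O(p\|K\|_\infty)$ in $\alpha$.

Let $G_0$ be $\mathrm{USp}(r)$ or $\mathrm{SU}(r)$ according to $G$. Let $\Pi\subset\mathbb{C}$ be the convex hull of $\tr(G_0)$, and put $\rho(v):=\max_{w\in\Pi}\re(vw)$. Then
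\begin{equation}\label{eq:rho}
\rho(v)=r\max_\zeta\re(v\zeta),\qquad\text{where $\zeta$ runs over the scalars in $G_0$.}
\end{equation}
This is clear for $\mathrm{USp}(r)$. For $\mathrm{SU}(r)$ with $r\geq3$ and $|v|=1$, let $\gamma$ maximize $\re\tr(v\gamma)$. Only the product of the eigenvalues of $v\gamma$ is constrained, so they all have the same imaginary part. If two of them differ, they are $e^{i\theta}$ and $-e^{-i\theta}$. Replacing both by $i$, or both by $-i$, gives two further maxima. A third eigenvalue would then have imaginary part both $1$ and $-1$. Hence $\gamma$ is scalar.

The largest possible contribution to \eqref{eq:polya} of the frequencies up to $N$, when $K(n)\in\Pi$, is
\[
\m(N):=\max_\alpha\max_{|u|=1}\sum_{0<|n|\leq N}\rho(uc_n(\alpha)).
\]
For $\Pi=[-r,r]$ the next lemma is contained in \cite[Theorem 2.1]{ABL}.

\begin{lem}\label{lem:kappa}
For $N\geq1$ one has $\m(N)=\kappa\log N+O(1)$.
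\end{lem}
\begin{proof}
By \eqref{eq:rho}, $\Pi$ is a segment or a regular $r$-gon. Let $L$ be its perimeter, a segment being counted twice, and let $\nu$ be the number of directions of its sides. For $\Sp_r$ we have $L=4r$ and $\nu=1$. For $\SL_r$ we have $L=2r^2\sin(\pi/r)$, and $\nu=r/2$ or $r$ according as $r$ is even or odd. Put $y=\pi/(2\nu)$ and
\[
g(x):=\frac1\nu\sum_{j=0}^{\nu-1}|\sin(x+2jy)|.
\]
This function has period $2y$ and equals $\cos(x-y)/(\nu\sin y)$ on $[0,2y]$. Therefore
\[
A:=\frac1\pi\int_0^\pi|\sin x|\,g(x)\,dx=\frac1\pi\int_0^\pi g(x)^2dx=\frac1{2\nu^2\sin^2y}\Big(1+\frac{\sin2y}{2y}\Big),
\]
and \eqref{eq:kappa} says exactly that $\kappa=LA/(2\pi)$.

The sum defining $\m(N)$ is $\frac1\pi\sum_{n\leq N}\Phi(\pi\alpha n)/n$, where
\[
\Phi(x):=\rho(ue^{-ix}\sin x)+\rho(ue^{ix}\sin x)
\]
has period $\pi$. Let $\E_q$ denote the mean over $x\in\frac\pi q\mathbb{Z}/\pi\mathbb{Z}$. The width of a polygon is half the total length of the projections of its sides. Thus $\rho(ue^{ix})+\rho(-ue^{ix})=\frac L2g(x+\phi)$, where $\phi$ is $\arg u$ plus a constant. Changing $x$ to $-x$ in the first term of $\Phi$, we find
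\[
\E_q\Phi=\tfrac L2A_q,\qquad A_q:=\E_q\,|\sin x|\,g(x+\phi),
\]
and similarly for the mean over $[0,\pi]$. Taking $\phi=0$ and averaging over $\alpha\in[0,1]$ gives $\m(N)\geq\kappa\log N$.

\emph{We claim that $A_q\leq A$ for all $q$ and $\phi$.} As $A_1=0$, let $q\geq2$. Suppose first that $q=m\nu$, and put $y'=y/m$. By periodicity,
\[
A_q=\E_q\,g(x)g(x+\phi)\leq\tfrac12\E_q\,g(x)^2+\tfrac12\E_q\,g(x+\phi)^2.
\]
In the last mean we may assume $0\leq\phi<2y'$. Summing a geometric progression gives
\[
\E_q\,g(x+\phi)^2=\frac1{2\nu^2\sin^2y}\Big(1+\frac{\sin2y}{m\sin2y'}\cos(2\phi-2y')\Big).
\]
Since $(1+\cos2y')/\sin2y'=\cot y'\leq m/y$, we obtain $A_q\leq A$.

For general $q$, write $|\sin x|=\sum_ks_ke^{2ikx}$ with $s_k=\frac2{\pi(1-4k^2)}$. Then $A_q=\sum_{q\mid d}f_d$, where $f_d=\sum_{\nu\mid k}s_ks_{d-k}e^{2ik\phi}$. Let $|d|\geq2$ and $\nu\nmid d$. The products $s_ks_{d-k}$ are positive for $k\neq0,d$, and $k\mapsto d-k$ sends multiples of $\nu$ to non-multiples. Hence
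\[
\re f_d\leq s_0s_d+\frac12\sum_{k\neq0,d}s_ks_{d-k}=\frac12\sum_ks_ks_{d-k}=0,
\]
because the last sum is the $d$-th coefficient of $\sin^2x$. So $A_q\leq A_{\mathrm{lcm}(q,\nu)}\leq A$, as claimed.

It remains to pass to arbitrary $\alpha$. Each term of $\Phi$ is a maximum of functions with bounded second derivative. So the distribution $\Phi''$ is bounded below and has mean zero, and is therefore a measure of bounded mass. Thus $\Phi(x)=\sum_k\widehat\Phi(k)e^{2ikx}$ with $\widehat\Phi(k)\ll(1+k^2)^{-1}$. The claim gives $\sum_{q\mid k}\widehat\Phi(k)\leq\pi\kappa$ for all $q$, and in the limit $\widehat\Phi(0)\leq\pi\kappa$. From $\sum_{n\leq N}e(n\beta)/n=\log\min(N,\|\beta\|^{-1})+O(1)$ we get
\[
\sum_{n\leq N}\frac{\Phi(\pi\alpha n)}n=\int_1^N\sum_{\|k\alpha\|\leq1/x}\widehat\Phi(k)\,\frac{dx}x+O(1).
\]
If no $0<k<x/2$ occurs in the inner sum, that sum is $\widehat\Phi(0)+O(1/x)$. Otherwise let $q$ be the least such $k$, and let $q'$ be the integer nearest to $q\alpha$. By minimality, $(q,q')=1$. For another such $k$, with nearest integer $k'$, we have $|qk'-kq'|\leq(q+k)/x<1$, so $q\mid k$. Moreover $jq$ occurs whenever $|j|\,\|q\alpha\|\leq1/x$. The inner sum is therefore
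\[
\sum_{q\mid k}\widehat\Phi(k)+O\Big(\frac1x+\frac{x\|q\alpha\|}{q^2}\Big).
\]
A given $q$ arises only when $x\|q\alpha\|\leq1$, so the last error contributes $\ll\sum_qq^{-2}$ to the integral. Hence $\m(N)\leq\kappa\log N+O(1)$.
\end{proof}

\subsubsection*{Second step: a resonator of small degree}
Let $X=(X_n)_{n\neq0}$ be the traces of independent Haar-distributed elements of $G_0$. The following estimate is standard (see \cite{FKM1,ABL}). We include the argument because the dependence on $k$ matters.

\begin{lem}\label{lem:corr}
There is $B=B(G,c)\geq1$ such that, for every $(G,c)$-independent family, every monomial $P$ of degree $k$ in variables $Z_n,\overline{Z_n}$ $(n\in\Fp^\times)$, and every interval $I$,
\[
\Big|\frac1p\sum_{a\in\Fp}P(K_a)-\E P(X)\Big|\leq\frac{B^k}{\sqrt p},\qquad
\Big|\frac1{|I|}\sum_{a\in I}P(K_a)-\E P(X)\Big|\leq\frac{B^k\sqrt p\log3p}{|I|}.
\]
\end{lem}
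\begin{proof}
Let $k\geq1$, and let $n_1,\dots,n_s$ be the distinct indices in $P$. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka2}, the geometric monodromy group of $\bigoplus_i\tau_{n_i}^*\K$ is $G^s$. The arithmetic one lies in $G^s$, so it is the same. Outside $O(k)$ points, $P(K_a)e(ha/p)$ is the trace function of a lisse sheaf of weight $0$ and rank $r^k$, with all breaks at most $c$. The Euler--Poincar\'e formula gives $\dim H^1_c\ll kr^k$. If $h=0$, then $H^2_c$ has dimension $\E P(X)$, and Frobenius acts on it by $p$. If $h\neq0$, then $H^2_c=0$, because $G^s$ has no non-trivial character. By Deligne's theorem \cite{De},
\[
\sum_aP(K_a)e(ha/p)=\mathbf 1_{h=0}\,p\,\E P(X)+O(kr^k\sqrt p).
\]
This gives the first estimate, and the second follows by completion.
\end{proof}

We now weight the average over $a$, as in Montgomery's work \cite{Mo} and in the resonance method \cite{So}. Letting the exponents decrease with the frequency keeps the total degree linear in $N$, at the cost of only $O(1)$ in the result.

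\begin{proof}[Proof of Theorem \ref{thm:gen}$(i)$]
Let $N=\lfloor\eta z\rfloor$, where $0<\eta\leq1/7$ satisfies $6\eta\log(2B)\leq\eps/2$. If $N=0$, then $z$ is bounded and there is nothing to prove. Choose $\alpha,u$ attaining $\m(N)$. By \eqref{eq:rho} there are scalars $\zeta_n\in G_0$ with $\rho(uc_n(\alpha))=r\re(uc_n(\alpha)\zeta_n)$. Put
\[
\psi(w):=\frac{r+\re w}{2r},\qquad J_d:=\E\,\psi(X_1)^d,\qquad d_n:=\big\lceil\sqrt{N/|n|}\,\big\rceil,
\]
\[
R(Z):=\prod_{0<|n|\leq N}\frac{\psi(\overline{\zeta_n}Z_n)^{d_n}}{J_{d_n}},\qquad
\Lambda(Z):=\re\sum_{0<|n|<p/2}uc_n(\alpha)Z_n.
\]
We have $\sum d_n\leq6N$, and $J_d\geq2^{-d}$ by Jensen's inequality. So $R$ has degree at most $6N$, the moduli of its coefficients sum to at most $2^{6N}$, and $0\leq R(K_a)\leq2^{6N}$.

Since $\E R(X)=1$, we may use $R(X)$ as a probability density. The $X_n$ remain independent under it, and have mean $0$ for $|n|>N$. For $|n|\leq N$, the invariance of Haar measure under translation and inversion shows that $X_n$ has mean $r\zeta_n(2J_{d_n+1}/J_{d_n}-1)$. The ball of radius $1/d$ about the identity gives $J_d\gg d^{-r^2}$. By H\"older's inequality,
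\[
1\geq J_{d+1}/J_d\geq J_d^{1/d}\geq1-O(d^{-1/2}).
\]
Hence $\Lambda(X)$ has mean $\m(N)+O\big(\sum_{n\leq N}n^{-1}(n/N)^{1/4}\big)=\m(N)+O(1)$. Its variance is at most $r^2\sum|c_n(\alpha)|^2\ll1$. Thus $\E\,R(X)(\Lambda(X)-\m(N))^2\ll1$.

Apply Lemma \ref{lem:corr} to each monomial of $R$ and of $R(\Lambda-\m(N))^2$. The total error is $\ll(2B)^{6N}p^{-\eps}(\log p)^3=o(1)$, so
\[
\frac1{|I|}\sum_{a\in I}R(K_a)=1+o(1),\qquad\frac1{|I|}\sum_{a\in I}R(K_a)\big(\Lambda(K_a)-\m(N)\big)^2\ll1.
\]
For a large constant $C'$, the $a\in I$ with $\Lambda(K_a)\geq\m(N)-C'$ therefore have total weight at least $|I|/2$. There are at least $2^{-6N-1}|I|\geq e^{-z}|I|$ of them. By \eqref{eq:polya} and Lemma \ref{lem:kappa}, each satisfies $M(t_a)\geq\kappa\log z-O(1)$.
\end{proof}

\section{Moments and upper bounds}
\subsubsection*{Two auxiliary lemmas}
As in \cite{La,ABL}, we bound the low frequencies by $\m(N)$ and the others by moments. For an integer $N\geq1$ put
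\[
Y_N(K):=\max_\alpha\Big|\sum_{\substack{N<|n|\leq2N\\|n|<p/2}}\frac{K(n)e(\alpha n)}n\Big|.
\]
We handle the maximum over $\alpha$ by integration, not by a union bound. This loses no factor $N$ in the term $\Delta$ below, so no hypothesis on short sums is needed.

\begin{lem}\label{lem:mom}
Let $K:\Fp\to\mathbb{C}$ be a random function with $|K|\leq r$. Suppose that, for all $k\geq1$,
\begin{equation}\label{eq:C}
\Big|\E\prod_{i=1}^kK(n_i)\overline{K(n_{k+i})}\Big|\leq B_1^k\Delta
\end{equation}
whenever some value occurs exactly once among $n_1,\dots,n_{2k}\in\Fp^\times$. Then there is $D=D(r,B_1)\geq1$ such that
\begin{equation}\label{eq:Y}
\E\,Y_N(K)^{2k}\leq N(Dk/N)^k+D^k\Delta\qquad(N,k\geq1).
\end{equation}
\end{lem}
\begin{proof}
Let $Q(\alpha)$ be the trigonometric polynomial defining $Y_N$. By Bernstein's inequality, $|Q|\geq Y_N/2$ on an interval of length $1/(4\pi N)$. So $Y_N^{2k}\leq4^{k+1}\pi N\int_0^1|Q|^{2k}$. Expanding the integral leaves only the tuples with $n_1+\dots+n_k=n_{k+1}+\dots+n_{2k}$. There are at most $(2N)^{2k-1}$ of them. A tuple to which \eqref{eq:C} does not apply takes at most $k$ distinct values, and there are at most $(2eNk)^k$ such tuples. Therefore
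\[
\E\,Y_N^{2k}\leq4^{k+1}\pi N^{1-2k}\big((2eNk)^kr^{2k}+(2N)^{2k-1}B_1^k\Delta\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
Assume \eqref{eq:Y}. Let $z\geq1$ and $0<\sigma\leq1/40$, and put $N_j=2^j\lceil9Dz\rceil$ and $\delta_j=2D\,2^{-\sigma j}$. Then, for $j\geq1$,
\[
\mathrm{Prob}(Y_{N_j}>\delta_j)\leq4^{-z-j}+2^{8\sigma z+10\sigma j}\Delta.
\]
\end{lem}
\begin{proof}
Take $k=\lceil4z/j\rceil+4$. Then $4z+4j\leq jk\leq4z+5j$ and $k\leq9z$, so $Dk/N_j\leq2^{-j}$. By Markov's inequality the probability is at most
\[
(2D)^{-2k}2^{2\sigma jk}\big(Dk\,2^{-j(k-1)}+D^k\Delta\big)\leq2^{-jk/2}+2^{2\sigma jk}\Delta.\qedhere
\]
\end{proof}

Call $K$ \emph{regular} if $K(n)\in\Pi$ for all but $O(1)$ of the $n$ with $0<|n|\leq N_1$. For regular $K$, \eqref{eq:polya} and Lemma \ref{lem:kappa} give
\begin{equation}\label{eq:split}
M(t)\leq\kappa\log z+\frac1\pi\sum_{j\geq1,\ 2^j\leq p}Y_{N_j}(K)+O(1).
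\end{equation}
Let $0<\eps<1$ and $1\leq z\leq2\log p$. We use Lemma \ref{lem:tail} with $\sigma=\eps/40$, noting that $\sum_j\delta_j\ll1/\sigma$ and that $2^{8\sigma z+10\sigma j}\leq p^{22\sigma}$ when $2^j\leq p$. For large $p$, we conclude that \eqref{eq:Y} implies
\begin{equation}\label{eq:up}
\mathrm{Prob}\big(K\text{ is regular and }M(t)>\kappa\log z+C\big)\leq e^{-z}+p^{2\eps/3}\Delta
\end{equation}
for a suitable constant $C$.

\subsubsection*{Proof of the upper bounds}
\begin{proof}[Proof of Theorem \ref{thm:gen}$(ii)$]
Choose $a\in\Fp$ uniformly. Since $\E X_n=0$, Lemma \ref{lem:corr} gives \eqref{eq:C} with $\Delta=p^{-1/2}$. For each $n$, only $O(1)$ values of $a$ have $K_a(n)\notin\Pi$. So $K_a$ is regular for all but $O(\log p)$ values of $a$, and \eqref{eq:up} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Discard the $O(p)$ pairs for which $b_1=b_2$ or some $-b_i$ is a singularity of $\K$. For the others, $\chi((y+b_1)(y+b_2))t_\K(y)$ is the trace function of a Kummer twist of $\K$. This twist is a bountiful $(G,c+3)$-sheaf, because $G$ is connected and contains the values of $\chi$. The inverse Fourier transforms of its translates are irreducible Fourier sheaves of weight $0$ and bounded conductor (\cite[Chapter 8]{Ka1}, \cite[Proposition 8.2]{FKM2}). So the family is coherent, and it is independent by Example \ref{ex}. Theorem \ref{thm:gen}$(i)$ gives the lower bound.

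For the upper bound, choose $(a,b_1,b_2)\in\Fp^3$ uniformly. Then $a$, $a+b_1$ and $a+b_2$ are independent, so the expectation in \eqref{eq:C} is a product of three averages. One is at most $B^{2k}p^{-1/2}$ in modulus, by Lemma \ref{lem:corr}. The other two are at most $2kp^{-1/2}$, by Weil's bound for character sums. Thus \eqref{eq:C} holds with $\Delta=p^{-3/2}$. Every $K_a^{\mathbf b}$ is regular, since $\K$ has $O(1)$ singularities. By \eqref{eq:up} with $z=2\log p$, the upper bound fails for $O(p^{3/2+\eps})$ triples $(a,b_1,b_2)$. We discard every $\mathbf b$ that occurs in one of them.
\end{proof}

We now assume Proposition \ref{prop:two}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Choose $(a,b)\in\Fp\times\Fp^\times$ uniformly. Proposition \ref{prop:two} does not allow repeated shifts, so we remove them by the standard device of randomized rounding. Given $(a,b)$, let the $\widetilde K(n)\in\{-2,2\}$ be independent, with means $K_{a,b}(n)$. Suppose that some value occurs exactly once among $n_1,\dots,n_{2k}$. The set $S$ of values of odd multiplicity is then non-empty and of even size, and
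\[
\E\prod_{i=1}^{2k}\widetilde K(n_i)=2^{2k-|S|}\,\E\prod_{n\in S}K_{a,b}(n).
\]
So $\widetilde K$ satisfies \eqref{eq:C} with $\Delta=1/p$. Since $Y_N^{2k}$ is a convex function of $K$, Jensen's inequality gives $\E\,Y_N(K_{a,b})^{2k}\leq\E\,Y_N(\widetilde K)^{2k}$. Hence $K_{a,b}$ satisfies \eqref{eq:Y} with $\Delta=1/p$ and $D$ absolute.

Every $K_{a,b}$ is regular, so \eqref{eq:up} with $z=\log p$ proves the first assertion. Take $\eps=(1-\theta)/2$. Each exceptional pair $(a,b)$ affects at most $p^\theta$ pairs $(a_0,b)$, which gives the upper bound in the second assertion. The lower bound is Theorem \ref{thm:one}$(i)$.
\end{proof}

A set of $p^{1+\eps}$ exceptional pairs could still involve every $b$. To gain the missing factor we use the idea of sliding sums \cite{FKMRRS}: a large value of $Y_N$ persists when $a$ is moved by a small multiple of $N$.

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
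We have $K_{a+h,b}(n)=K_{a,b}(n+h)$. The weight $1/n$ in the definition of $Y_N$, extended by zero, has total variation at most $4/N$. Hence
\begin{equation}\label{eq:slide}
|Y_N(K_{a+h,b})-Y_N(K_{a,b})|\leq8|h|/N.
\end{equation}
Apply Lemma \ref{lem:tail} with $\Delta=1/p$, $z=\log p$ and $\sigma=1/\sqrt{\log p}$. For $2^j\leq p$, let $\mathcal B_j$ be the set of $b$ such that $Y_{N_j}(K_{a,b})>2\delta_j$ for some $a$. We have $\delta_jN_j/8\geq2^{j/2}$. So by \eqref{eq:slide}, each $b\in\mathcal B_j$ has $Y_{N_j}(K_{a,b})>\delta_j$ for at least $2^{j/2}$ values of $a$. Consequently
\[
|\mathcal B_j|\leq2^{-j/2}p^2\Big(4^{-\log p}+\frac{2^{8\sqrt{\log p}+j/4}}p\Big)\leq2p\cdot2^{8\lambda-j/4}.
\]
The union of the $\mathcal B_j$ with $j\geq40\lambda$ thus has $O(p2^{-2\lambda})=O(pe^{-\lambda})$ elements. Let $b$ lie outside it, and let $a$ be arbitrary. In \eqref{eq:split}, use the trivial bound $Y_{N_j}\leq4$ for $j<40\lambda$, and $Y_{N_j}\leq2\delta_j$ for the other $j$. This gives $M(t_{a,b})\ll\log\log p+\lambda+1/\sigma\ll\lambda$.
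\end{proof}

\section{Proof of Proposition \ref{prop:two}}
\subsubsection*{Reduction to counting points}
Let $\Sigma$ be the sum to be bounded, put $d=k-4$, and let
\[
W:=\Big\{x\in\mathbb{A}^k:\ \sum x_i=\sum n_ix_i=0\Big\}.
\]
As the $n_i$ are distinct, any $k-2$ of the $x_i$ form a system of coordinates on $W$. In the Kloosterman case let $f(x)=1/x$, and let $T\subset\PP(W)$ be the open set $x_1\cdots x_k\neq0$. In the Birch case let $f(x)=x^3$ and $T=\PP(W)$. In both cases let $\mathcal X\subset T$ be defined by $\sum f(x_i)=0$. We write $|\cdot|$ for the number of $\Fp$-points.

In the Kloosterman case, $K_{a,b}(n)=K_{0,1}(u+vn)$ with $(u,v)=(ab,b)$. Adding the terms $v=0$ changes $\Sigma$ by at most $2^kp$. We open the Kloosterman sums, sum over $(u,v)\in\Fp^2$, and then sum along each line of $W$ through the origin. This gives
\begin{equation}\label{eq:kl}
\Sigma=p^{-d/2}\big(p|\mathcal X|-|T|\big)+O(2^kp).
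\end{equation}
In the Birch case the terms $b=0$ vanish, and summing over $(a,b)\in\Fp^2$ gives
\begin{equation}\label{eq:bi}
\Sigma=p^{-d/2}\sum_{\sum x_i=\sum x_i^3=0}e\Big(\frac{\sum n_ix_i}p\Big)=p^{-d/2}\big(1+p|\mathcal X|-|V|\big),
\end{equation}
where $V\subset\PP^{k-1}$ is given by $\sum x_i=\sum x_i^3=0$. For $k=2$ both main terms vanish. From now on $k\geq4$, so that $T$ is smooth of dimension $d+1$.

Cohomology is taken over $\overline{\mathbb{F}}_p$, with coefficients in $\Ql$. We use two general facts. First, the eigenvalues of Frobenius on $H^j_c$ have modulus at most $p^{j/2}$ \cite{De}. Second, a closed subscheme of $\mathbb{A}^n$ defined by $s$ equations of degree at most $\delta$ has $\sum_j\dim H^j_c\leq3(\delta+2)^{n+s}$ \cite[Theorem 12]{Ka3}. In the Kloosterman case, $T$ and $\mathcal X$ are cut out in $\mathbb{A}^{2k}$ by $O(k)$ equations of degree at most $2$: take $x_k=1$ and use the coordinates $x_i,1/x_i$. In the Birch case, $\mathcal X$ and $V$ are unions of at most $k$ affine pieces, each defined by at most three equations of degree at most $3$. So all the total Betti numbers below are at most $C^k$.

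\subsubsection*{The singularities of $\mathcal X$}
The hypersurface $\mathcal X$ may be singular. Because $k$ is even, its singularities do not affect duality.

\begin{lem}\label{lem:dual}
$\mathcal X$ has pure dimension $d$, and $H^j_c(\mathcal X)\cong H^{2d-j}(\mathcal X)^\vee(-d)$ for all $j$, compatibly with Frobenius.
\end{lem}
\begin{proof}
Let $x\in\mathcal X$ be a point where the differential of the defining equation vanishes. By Euler's identity, $(f'(x_i))_i\in W^\perp$. That is, $f'(x_i)=u+vn_i$ for some $(u,v)\neq(0,0)$. So $x$ is proportional to $(\pm(u+vn_i)^\omega)_i$, where $\omega=-\frac12$ in the Kloosterman case and $\omega=\frac12$ in the Birch case. If $v\neq0$, then $\xi=u/v$ satisfies $\sum\pm(\xi+n_i)^\omega=0$. This has finitely many solutions, since for an indeterminate $\xi$ the $\sqrt{\xi+n_i}$ are linearly independent over $\overline{\mathbb{F}}_p(\xi)$. Hence $\mathcal X$ is a hypersurface in $T$ with finitely many singular points. The lemma follows if $d=0$, so let $d=2s>0$.

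At a singular point, the Hessian is the form $\sum f''(x_i)y_i^2$ on $W$. The map $y\mapsto(f''(x_i)y_i)_i$ sends its radical into the plane $W^\perp$. At most one $f''(x_i)$ vanishes, and no vector of $W$ has exactly one non-zero coordinate, so this map is injective. The radical thus has dimension at most $2$, and it contains $x$. In an affine chart of $T$ the Hessian therefore has corank at most $1$. The singularity is isolated, so by the splitting lemma it is \'etale locally that of
\[
\mathcal Z:\quad y_1y_1'+\dots+y_sy_s'=w^\mu
\]
at the origin, for some $\mu\geq2$. (A unit multiplying $w^\mu$ can be absorbed into the $y_i$.)

The projection $\varpi:\mathcal Z\to\mathbb{A}^s$ to $(y_1,\dots,y_s)$ is flat, and all its reduced fibres are isomorphic to $\mathbb{A}^s$. So the trace map $R\varpi_!\Ql\to\Ql(-s)[-2s]$ is an isomorphism, and $H^*_c(\mathcal Z)\cong H^*_c(\mathbb{A}^d)$. A $\mathbb{G}_m$-action contracts $\mathcal Z$ to the origin, so $H^*_{\{0\}}(\mathcal Z)\cong H^*_c(\mathcal Z)$. This is one-dimensional and lies in degree $2d$. Thus $\mathcal X$ is a rational homology manifold, and such a variety satisfies Poincar\'e duality (see \cite[\S1]{BM}).
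\end{proof}

\subsubsection*{The Birch case}
Here $\mathcal X$ is a hypersurface in $\PP^{d+1}$. The weak Lefschetz theorem gives $H^j(\mathcal X)\cong H^j(\PP^d)$ for $j<d$, and Lemma \ref{lem:dual} extends this to $j>d$. So
\[
|\mathcal X|=|\PP^d|+O(C^kp^{d/2}).
\]
The cubic hypersurface $V$ has dimension $d+1$. Its singularities are isolated, since all the $x_i^2$ are equal at a singular point. A projective hypersurface of dimension $n$ with isolated singularities has the cohomology of $\PP^n$ in degrees other than $n$ and $n+1$ (see Katz's appendix to \cite{Ho}, or \cite{GL}). So
\[
|V|=|\PP^{d+1}|+O(C^kp^{d/2+1}).
\]
Since $1+p|\PP^d|=|\PP^{d+1}|$, equation \eqref{eq:bi} gives $\Sigma\ll C^kp$.

\subsubsection*{The Kloosterman case}
We claim that restriction gives isomorphisms
\begin{equation}\label{eq:wl}
H^j(T)\cong H^j(\mathcal X)\qquad(j<d).
\end{equation}
Granting this, duality on $T$ and Lemma \ref{lem:dual} give $H^{j+2}_c(T)\cong H^j_c(\mathcal X)(-1)$ for $j>d$. These groups cancel in the trace formula for $p|\mathcal X|-|T|$. All remaining eigenvalues have modulus at most $p^{d/2+1}$, so \eqref{eq:kl} gives $\Sigma\ll C^kp$.

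To prove \eqref{eq:wl}, consider the affine immersion $\iota:T\to\PP^{k-1}$, $x\mapsto(1/x_i)_i$. We have $\mathcal X=\iota^{-1}(\mathcal H)$, where $\mathcal H$ is the hyperplane on which the coordinates sum to zero. The complex $R\iota_*\Ql[d+1]$ is perverse, and $\PP^{k-1}\setminus\mathcal H$ is affine. By Artin's vanishing theorem \cite[\S4.1]{BBD}, $H^j_c(\PP^{k-1}\setminus\mathcal H,R\iota_*\Ql)=0$ for $j\leq d$. Hence
\[
H^j(T)\cong H^j(\mathcal H,R\iota_*\Ql)\qquad(j<d).
\]
It remains to show that the formation of $R\iota_*\Ql$ commutes with restriction to $\mathcal H$.

The hyperplanes $x_i=0$ have normal crossings in $\PP(W)$. Blow up their intersections in order of increasing dimension, obtaining a smooth compactification $\jmath:T\to\widetilde T$. Consider a point of $\PP(W)$ at which exactly $m\geq1$ coordinates vanish. Above a neighbourhood of it, $\widetilde T$ is covered by charts indexed by the orderings of these coordinates. After renumbering and normalizing $x_k=1$, such a chart has
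\[
x_i=w_iw_{i+1}\cdots w_m\qquad(1\leq i\leq m),
\]
where $w_1,\dots,w_m$ are part of a coordinate system and the boundary is $w_1\cdots w_m=0$. All the $x_1/x_i$ are regular there, so $\iota$ extends to a proper morphism $\widetilde\iota:\widetilde T\to\PP^{k-1}$. The divisor $\widetilde\iota^{\,-1}(\mathcal H)$ has equation
\[
\Psi:=1+w_1+w_1w_2+\dots+w_1\cdots w_{m-1}+w_1\cdots w_m\sum_{i>m}\frac1{x_i}=0.
\]
Above the chosen point we have $w_m=0$. If also $\Psi=0$, then $m\geq2$ and $w_1\,\partial\Psi/\partial w_1=\Psi-1=-1$. So $w_1\neq0$, and $\Psi$ can replace $w_1$ as an \'etale coordinate, the boundary being $w_2\cdots w_m=0$.

Thus, at each of its boundary points, $\widetilde\iota^{\,-1}(\mathcal H)$ is smooth and transversal to all the boundary strata. It follows that the formation of $R\jmath_*\Ql$ commutes with restriction to this divisor; at points of $T$ there is nothing to check. Proper base change for $\widetilde\iota$ now gives $H^j(\mathcal H,R\iota_*\Ql)\cong H^j(\mathcal X)$. This proves \eqref{eq:wl} and Proposition \ref{prop:two}.\qed

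\end{document}
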